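\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathfrak{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{SL_2(\mathbb{Z})}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Equivariant framings classify almost all lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gadgil showed that his framing invariant classifies lens spaces of odd
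prime order. We show that its integer-valued form distinguishes almost
every lens space from all others of the same order, and we find the
exact order of magnitude of the exceptional set. Among lens spaces of
order at most $X$, the proportion of exceptions lies between constant
multiples of $(\log X)^{-\delta}(\log\log X)^{-1/2}$, where
$\delta=1-(1+\log\log2)/\log2=0.086\ldots$. The same holds for the
Casson--Walker invariant. We also obtain the average number of distinct
Dedekind sums with a given modulus.
\end{abstract}

\subjclass[2020]{Primary: 57K31; 11F20. Secondary: 11F72; 11N36}

\maketitle

A framing of a lens space $L(p,q)$ lifts to a framing of $S^3$, and
framings of $S^3$ are counted by an integer. Gadgil~\cite{Ga} used this
to attach to $L(p,q)$ a residue class $\F(L(p,q))$. He computed it for
odd $p$, and deduced that it classifies the oriented lens spaces of
order $p$ when $p$ is an odd prime. Using Atiyah's canonical
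$2$-framings~\cite{At}, he also refined it to an integer
$\F(S^3,L(p,q))$.

Of the lens spaces of order at most $X$, only a proportion
$O(1/\log X)$ have prime order. For composite orders even the integer
can fail to separate two lens spaces. We call a lens space
\emph{ambiguous} if it shares this integer with another oriented lens
space of the same order, and write $\A(p)$ for the number of ambiguous
lens spaces of order $p$.

There are about $\frac{3}{2\pi^2}X^2$ oriented lens spaces of order at
most $X$. Our main result, Theorem~\ref{T:main}, is that
$$\sum_{p\le X}\A(p)\asymp
\frac{X^2}{(\log X)^{\delta}(\log\log X)^{1/2}},\qquad
\delta=1-\frac{1+\log\log2}{\log2}=0.086\ldots,$$
where $p$ runs over \emph{all} positive integers up to $X$. Thus the
classification by framings extends from a family of density zero to a
family of density one, and the rate of convergence is determined up to
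a constant. For most individual orders more is true. By
Theorem~\ref{T:typical}, for almost all $p$ the proportion of ambiguous
lens spaces of order $p$ is at most $(\log p)^{\log2-1+\eps}$.

Here is the heuristic behind the exponent. If $p$ has $\omega(p)$ prime
factors, then about $2^{\omega(p)}$ lens spaces share a value of the
residue, and their integers are spread over about $\log p$ members of
that residue class. So coincidences should be rare until
$2^{\omega(p)}$ reaches $\log p$. For a typical $p$ it is only
$(\log p)^{\log 2+o(1)}$. The difficulty is to show that lens spaces
with the same residue have no tendency to have the same integer.

The integer is essentially a Dedekind sum, and equalities between these
have been much studied. Katase~\cite{Ka} considered them in order to
classify lens spaces by the $\eta$-invariant. Jabuka, Robins and
Wang~\cite{JRW} showed that equality forces $p\mid(q-q')(qq'-1)$, which
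again settles prime orders. Girstmair~\cite{Gi1} showed that this
condition characterises equality of the normalised sums modulo $\Z$,
and Tsukerman~\cite{Ts} characterised equality modulo $8\Z$.
Girstmair~\cite{Gi2} also constructed infinite families of equalities.
He remarks, on numerical evidence, that non-trivial equalities are
infrequent and seem to increase with the number of prime factors. Our
theorem makes this precise. We know of no earlier proof that even a
positive proportion of lens spaces are unambiguous.

We express a difference of Dedekind sums through the classical
Dedekind--Rademacher homomorphism. The same device appears in
L\"ageler's recent determination of the set of all values of Dedekind
sums~\cite{La}. We then count elements of its kernel by twisting the
Laplacian with a character. For a fixed group this method is due to
Phillips and Sarnak~\cite{PS} and Epstein~\cite{Ep}. Related arguments
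give Vardi's limit law for Dedekind sums~\cite{Va} and that of Petridis
and Risager for modular symbols~\cite{PR}. The use of a spectral gap to
run a sieve is familiar from the work of Bourgain, Gamburd and
Sarnak~\cite{BGS}. What is new here is a count
(Proposition~\ref{P:count}) that is uniform in the level of the group,
and is still useful when the level is nearly as large as $X$.

Section~\ref{S:defn} recalls the invariant, and section~\ref{S:groups}
relates ambiguous lens spaces to congruence subgroups. The spectral
estimates are proved in section~\ref{S:spectrum} and applied in
section~\ref{S:count}. After two lemmas on prime factors in
section~\ref{S:sieve}, we prove the theorems in section~\ref{S:main}.
Section~\ref{S:other} gives consequences for other invariants.

Throughout, $\ell$ denotes a prime, $\varphi$ is Euler's function, and
$\omega(n)$ is the number of distinct primes dividing $n$. Implied
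constants are absolute unless a subscript indicates otherwise.

\section{The framing invariant of a lens space}\label{S:defn}

The material in this section is known. Lens spaces are oriented, and
are counted up to orientation-preserving homeomorphism. So
$L(p,q)=L(p,q')$ exactly when $q'\equiv q$ or $\bar q$ modulo $p$, where
$\bar q$ is the inverse of $q$. The normalised Dedekind sum, which is
$12$ times the classical one, is
$$S(q,p)=12\sum_{j=1}^{p-1}\Big(\frac jp-\frac12\Big)
\Big(\Big\{\frac{jq}p\Big\}-\frac12\Big)
=\frac3p\sum_{j=1}^{p-1}\cot\frac{\pi j}p\cot\frac{\pi jq}p.$$
It satisfies $S(\bar q,p)=S(q,p)=-S(-q,p)$.

For $z=x+iy$ in the upper half-plane $\HH$, put
$$g(z)=24\log\eta(z)=2\pi iz+24\sum_{n\ge1}\log(1-e^{2\pi inz}).$$
Dedekind's transformation law~\cite[Chapter 4]{RG} states that, for
$\gamma=\mat abcd\in\SL$ with $c>0$,
\begin{equation}\label{E:ded}
g(\gamma z)=g(z)+12\log\frac{cz+d}{i}+2\pi i\,\Phi(\gamma),\qquad
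\Phi(\gamma)=\frac{a+d}c-S(a,c)\in\Z.
\end{equation}
In particular $pS(q,p)$ is an integer, and
\begin{equation}\label{E:cong}
pS(q,p)\equiv q+\bar q\pmod p.
\end{equation}

The group $\Z$ acts freely and transitively on the $2$-framings of a
closed connected oriented $3$-manifold $M$. If $M=\partial W$, the
defect $h(\alpha)=p_1(2TW,\alpha)-6\sigma(W)$ of a $2$-framing $\alpha$
does not depend on $W$, and the generator of $\Z$ changes it by $2$.
The canonical $2$-framing is the one with defect zero~\cite{At}. The
integer $\F(S^3,L(p,q))$ is the difference between the lift of the
canonical $2$-framing of $L(p,q)$ and the canonical $2$-framing of
$S^3$.

\begin{proposition}\label{P:formula}
We have $\F(S^3,L(p,q))=\pm\,pS(q,p)$, with a sign that depends only on
orientation conventions.
\end{proposition}

\begin{proof}
Let $\pi$ be the covering map. Adding $1$ to $\alpha$ adds $p$ to
$\pi^*\alpha$, so $h(\pi^*\alpha)-p\,h(\alpha)$ is independent of
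$\alpha$. For the canonical $\alpha$ it is twice the invariant. For
$\alpha=\tau\oplus\tau$, with $\tau$ a framing, it is six times the
signature defect of $\pi$ by~\cite[Theorem 2.5(c)]{KM}. By the
$G$-signature theorem this defect is, up to a universal sign,
$\sum_j\cot(\pi j/p)\cot(\pi jq/p)$; see~\cite{HZ}.
\end{proof}

Thus $L(p,q)$ is ambiguous exactly when $S(q,p)=S(q',p)$ for some
$q'\not\equiv q,\bar q\pmod p$.

\begin{example}
If $q^2\equiv-1\pmod p$ then $\bar q\equiv-q$, so $S(q,p)=0$. Hence the
distinct lens spaces $L(65,8)$ and $L(65,18)$ are ambiguous.
\end{example}

\begin{remark}
The passage from the residue to the integer is necessary. For odd $p$,
Gadgil's formula reads $4\F(L(p,q))\equiv2-q-\bar q\pmod p$. Modulo an
odd prime power $n$, the expression $q+\bar q$ takes at most
$(\varphi(n)+2)/2$ values. So the residue takes at most
$(3/4)^{\omega(p)-1}\varphi(p)$ values, and the lens spaces of odd order
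that it singles out have density zero.
\end{remark}

\section{Ambiguity and congruence subgroups}\label{S:groups}

Let $m\ge2$ and $N=m^2$. Write $T^r=\mat1r01$ and
$\Gamma_\infty=\{\pm T^j:j\in\Z\}$. As usual $\Gamma_0(N)$ consists of
the matrices in $\SL$ with $N\mid c$. It leaves
$\eta(z)^{24}/\eta(Nz)^{24}$ invariant, so there is a homomorphism
$\nu\colon\Gamma_0(N)\to\Z$ with
$$g(\gamma z)-g(N\gamma z)=g(z)-g(Nz)+2\pi i\,\nu(\gamma).$$
Note that $\nu(T)=1-N$.

The letter $k$ will range over the integers prime to $m$ with $0<k<m$.
Choose $\sigma_k\in\SL$ with bottom row $(m,k)$, and set
$$\Gamma_k=\sigma_k^{-1}\Gamma_0(N)\sigma_k,\qquad
\nu_k(\gamma)=\nu(\sigma_k\gamma\sigma_k^{-1})\quad(\gamma\in\Gamma_k).$$

\begin{lemma}\label{L:group}
A matrix $\gamma=\mat abcd\in\SL$ lies in $\Gamma_k$ if and only if
$c=mn$ for an integer $n$ with $d-a\equiv kn\pmod m$. The homomorphism
$\nu_k$ vanishes on $\Gamma_\infty$, and for $c>0$
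$$\nu_k(\gamma)=S(a+kn,c)-S(a,c).$$
\end{lemma}

\begin{proof}
The lower left entry of $\sigma_k\gamma\sigma_k^{-1}$ is
$mk(a-d)+k^2c-m^2b$. This gives the first statement.

Put $r=k/m$. Then $N\sigma_kz$ differs from $-1/(z+r)$ by an integer. As
$\eta^{24}$ has weight $12$, we get
$$\frac{\eta(\sigma_kz)^{24}}{\eta(N\sigma_kz)^{24}}
=m^{12}\frac{\eta(z)^{24}}{\eta(z+r)^{24}}.$$
So $2\pi i\,\nu_k(\gamma)$ is the change in $g(z)-g(z+r)$ when $z$ is
replaced by $\gamma z$. This is zero for $\gamma\in\Gamma_\infty$.

For $\gamma\in\Gamma_k$ with $c>0$, the matrix
$$\gamma'=T^r\gamma T^{-r}=
\begin{pmatrix}a+kn&b+k(d-a-kn)/m\\c&d-kn\end{pmatrix}$$
is integral. We have $\gamma z+r=\gamma'(z+r)$ and
$c(z+r)+d-kn=cz+d$. Hence \eqref{E:ded} gives
$\nu_k(\gamma)=\Phi(\gamma)-\Phi(\gamma')$. The two matrices have the
same trace, and the formula follows.
\end{proof}

\begin{definition}
A lens space has \emph{type $m$} if it can be written as $L(c,a)$, where
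$c>0$ and $\mat abcd$ lies in the kernel of $\nu_k$ for some $k$. In
particular $m$ divides its order.
\end{definition}

\begin{proposition}\label{P:type}
An ambiguous lens space of order $p$ has type $m$ for some $m$ with
$2\le m\le\sqrt p$.
\end{proposition}

\begin{proof}
Suppose $S(q,p)=S(q',p)$ with $q'\not\equiv q,\bar q$. By
\eqref{E:cong}, $q+\bar q\equiv q'+\bar q'\pmod p$, and so $p$ divides
$(q'-q)(\bar q'-q)$. Replacing $q'$ by $\bar q'$ if necessary, we may
assume that $n=\gcd(p,q'-q)$ is at least $\sqrt p$. Put $m=p/n$. Then
$2\le m\le\sqrt p$, and $q'\equiv q+kn\pmod p$ with $0<k<m$ and $k$
prime to $m$.

Choose $\gamma=\mat qbpd\in\SL$. Then $\bar q'\equiv d-kn\pmod p$, so
$(q+kn)(d-kn)\equiv1\pmod{mn}$. This says that $d-q\equiv kn\pmod m$. By
Lemma~\ref{L:group}, $\gamma\in\Gamma_k$ and $\nu_k(\gamma)=0$.
\end{proof}

\section{The twisted Laplacian}\label{S:spectrum}

Let $\Gamma$ be a congruence subgroup of $\SL$ containing $-I$, and let
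$\chi$ be a unitary character of $\Gamma/\{\pm I\}$. Let
$L^2(\Gamma,\chi)$ be the space of functions with
$u(\gamma z)=\chi(\gamma)u(z)$ that are square integrable over
$\Gamma\backslash\HH$. The Laplacian
$\Delta=-y^2(\partial_x^2+\partial_y^2)$ is a non-negative self-adjoint
operator on this space. In this section only, the hyperbolic measure is
scaled to have total mass one.

Selberg's theorem~\cite{Se2} states that a $\Gamma$-invariant function
$f$ in the Sobolev space $H^1$, with mean $\mu$, satisfies
\begin{equation}\label{E:selberg}
\|f-\mu\|_2^2\le\tfrac{16}3\|\nabla f\|_2^2.
\end{equation}
We first deduce that no twist can produce two small eigenvalues. (For a
gap between the first two eigenvalues of a magnetic Laplacian under
curvature hypotheses, compare~\cite{ELMP}.) Fix $\beta=1/400$ for the
rest of the paper.

\begin{lemma}\label{L:gap}
For every $\Gamma$ and $\chi$ as above, the spectral subspace of
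$\Delta$ on $L^2(\Gamma,\chi)$ belonging to $[0,\beta)$ has dimension at
most one.
\end{lemma}

\begin{proof}
Put $\eps=1/8$, so that $16\beta/3<\eps^2$. Let $w$ lie in this
subspace. Then $|w|$ is $\Gamma$-invariant, and
$\big|\nabla|w|\big|\le|\nabla w|$ almost everywhere. If $\mu_w$ is the
mean of $|w|$, then \eqref{E:selberg} gives
$$\|w\|_2^2-\mu_w^2=\big\||w|-\mu_w\big\|_2^2\le\eps^2\|w\|_2^2.$$
Factoring $|w|^2-\mu_w^2$ and using the Cauchy--Schwarz inequality, we
obtain
$$\big\||w|^2-\|w\|_2^2\big\|_1\le(2\eps+\eps^2)\|w\|_2^2
\le3\eps\|w\|_2^2.$$

Suppose that the subspace contains orthonormal vectors $u$ and $v$.
From $u\bar v=\frac14\sum_{j=0}^3i^j(|u+i^jv|^2-2)$ we get
$\|u\bar v\|_1\le6\eps=3/4$. But
$\|u\bar v\|_1=\int|u||v|\ge\mu_u\mu_v-\eps^2\ge1-2\eps^2$, a
contradiction.
\end{proof}

We now take $\Gamma=\Gamma_0(N)$ and $\chi_t=e^{2\pi it\nu}$. It is
essential that the next bound is linear in $t$ and independent of $N$.

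\begin{proposition}\label{P:bottom}
There are absolute constants $t_0,\kappa>0$ with the following property.
For all $N=m^2\ge4$ and $0<t\le t_0$, the bottom of the spectrum of
$\Delta$ on $L^2(\Gamma_0(N),\chi_t)$ is an eigenvalue $\lambda$ with
$\kappa t\le\lambda<\beta$.
\end{proposition}

\begin{proof}
We construct an approximate eigenfunction. The function
$U=\operatorname{Re}g+6\log y$ is invariant under $\SL$. On the standard
fundamental domain, the series for $g$ shows that $U\le-y$ and
$|U|+|\nabla U|\ll y$, where the gradient is hyperbolic. For $0<t\le1$,
put
$$G(z)=g(z)+\overline{g(Nz)}+6\log y+6\log(Ny),\qquad u=e^{tG}.$$
The real part of $G$ is $U(z)+U(Nz)$, and its imaginary part is that of
$g(z)-g(Nz)$. Hence $u\in L^2(\Gamma_0(N),\chi_t)$ and $|u|\le1$. Both
$U(z)$ and $U(Nz)$ have the same mean as $U$ has on
$\SL\backslash\HH$, and this is finite. Since
$|u|^2\ge1+2t\operatorname{Re}G$, we have $\|u\|_2^2\ge1/2$ if $t_0$ is
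small.

Now $\Delta=-4y^2\partial\bar\partial$ and $\Delta G=12$. Further
$\partial G=2\partial U$ and $\bar\partial G=2\bar\partial[U(Nz)]$.
Therefore
$$\Delta u=12tu+w,\qquad |w(z)|=4f(z)f(Nz),\qquad
\text{where } f=t|\nabla U|e^{tU}.$$
The function $f$ is invariant under $\SL$, and $f\ll tye^{-ty}$ on the
fundamental domain. So $f\ll1$, $\|f\|_1\ll t\log(2/t)$ and
$\|f\|_2^2\ll t$. In particular $u$ and $\Delta u$ are bounded, and by
completeness $u$ lies in the domain of $\Delta$.

The mean of $f(z)f(Nz)$ over $\Gamma_0(N)\backslash\HH$ is
$\langle H_Nf,f\rangle$, where $H_Nf(z)$ is the average of
$f(N\gamma z)$ over $\gamma\in\Gamma_0(N)\backslash\SL$. Let
$\theta_N\le1$ be the norm of this Hecke operator on the functions of
mean zero in $L^2(\SL\backslash\HH)$. The $L^2$ equidistribution theorem
for Hecke points says that $\theta_N\to0$ as $N\to\infty$;
see~\cite{COU}. Separating the mean of $f$, we have
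\begin{equation}\label{E:w}
\|w\|_1\ll t^2\log^2(2/t)+\theta_Nt.
\end{equation}

It follows that the Rayleigh quotient of $u$ is $O(t)$. For small $t_0$
we thus have $\lambda<\beta$ and $12t\le\beta/2$. By Lemma~\ref{L:gap},
$\lambda$ is an eigenvalue and the rest of the spectrum lies in
$[\beta,\infty)$. We now argue as in Temple's inequality. Since $u$ and
$w$ are uniformly bounded,
$$0\le\langle(\Delta-\lambda)u,(\Delta-\beta)u\rangle
=-(12t-\lambda)(\beta-12t)\|u\|_2^2+O(\|w\|_1).$$
So $\lambda\ge12t-O(\|w\|_1)$. By \eqref{E:w}, there is an absolute
$N_0$ such that $\lambda\ge t$ for all $N\ge N_0$, provided $t_0$ is
small.

It remains to treat the finitely many $N<N_0$, for which constants may
depend on $N$. Decrease $t_0$ so that $t_0N_0\le1/2$, and let $v$ be a
unit eigenfunction for $\lambda$. As $v(z+1)=e^{2\pi it(1-N)}v(z)$, its
Fourier expansion gives $\int_0^1|v_x|^2dx\ge t^2\int_0^1|v|^2dx$. The
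region $0\le x<1$, $y>1$ embeds in the quotient, so for $Y>1$
$$\lambda\gg_N\int_Y^\infty\!\!\int_0^1(|v_y|^2+t^2|v|^2)\,dx\,dy
\ge2t\int_Y^\infty\!\!\int_0^1|v||v_y|\,dx\,dy
\ge t\int_0^1|v(x+iY)|^2dx.$$
Let $\mu$ be the mean of $|v|$. By \eqref{E:selberg},
$\big\||v|-\mu\big\|_2^2\le16\lambda/3$, and so $\mu^2\ge1/2$.
Integrating $\mu^2\le2|v|^2+2(|v|-\mu)^2$ over $0\le x<1$, $1<y<2$ gives
$1\ll_N\lambda/t+\lambda$. Hence $\lambda\gg_Nt$.
\end{proof}

\section{Counting lens spaces of a given type}\label{S:count}

We shall bound the number of lens spaces of type $m$ by a weight that
can be sifted. For squarefree $D$, put
$\iota(D)=\prod_{\ell\mid D}(\ell+1)$.

\begin{proposition}\label{P:count}
Let $m\ge2$ and $X\ge m^2$. There are a finitely supported function
$w_m\ge0$ on the positive integers and a number $M_m$, with
$0\le M_m\ll X^2/(m\log X)$, such that the following hold.
\begin{enumerate}
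\item[(a)] If $X/2<p\le X$, at most $w_m(p)$ lens spaces of order $p$
have type $m$.
\item[(b)] For every squarefree $D$ prime to $m$,
$$\sum_{D\mid c}w_m(c)=\frac{M_m}{\iota(D)}
+O\bigg(\frac{X^2}m\Big(\frac{m^2}X\Big)^{2\beta}\bigg).$$
\end{enumerate}
\end{proposition}

\begin{proof}
We use the unscaled measure $dx\,dy/y^2$. Let $0<t\le t_0$, and let $v$
be a unit eigenfunction for the eigenvalue $\lambda$ of
Proposition~\ref{P:bottom}. Write $\lambda=s(1-s)$ with $3/4<s<1$, so
that $1-s\ge\kappa t$. By Lemma~\ref{L:group}, $v_k=v\circ\sigma_k$ has
period $1$. As it is square integrable, its constant Fourier coefficient
has the form $\alpha_ky^{1-s}$.

\smallskip
\emph{The constant terms.} We claim that the regions
$\sigma_k\{0\le x<1,\ y>1/m\}$ embed disjointly in
$\Gamma_0(N)\backslash\HH$. Suppose that
$\tau=\sigma_{k'}^{-1}\gamma\sigma_k$, with $\gamma\in\Gamma_0(N)$, takes
a point with $y>1/m$ to another such point. Its lower left entry $c$
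then has $|c|<m$. But $\tau\in\Gamma_0(m)$, so $\tau=\pm T^j$. The lower
left entry of $\gamma$ is now $\pm m(k-k'-jm)$, which forces $k=k'$. The
claim follows. Integrating $|v|^2$ over these regions, we find
\begin{equation}\label{E:alpha}
1\ge\sum_k|\alpha_k|^2\int_{1/m}^\infty y^{-2s}dy
\ge m^{2s-1}\sum_k|\alpha_k|^2.
\end{equation}

\smallskip
\emph{Unfolding.} Fix $k$ and $D$, and put
$\Gamma=\Gamma_k\cap\Gamma_0(D)$ and $\chi=e^{2\pi it\nu_k}$. The group
$\Gamma_k$ contains the principal congruence subgroup of level $N$, so it
maps onto $SL_2(\Z/D\Z)$. Hence $\Gamma$ is a congruence subgroup of
index $\iota(D)$ in $\Gamma_k$. Let $\mathcal C_k(D)$ be the set of
double cosets in $\Gamma_\infty\backslash\Gamma/\Gamma_\infty$ other than
$\Gamma_\infty$. We represent each by a matrix with $c>0$. It is
determined by $c$ and the class of $a$ modulo $c$.

For a bounded function $f$ with compact support in $(0,\infty)$, let
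$$E_f(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
\bar\chi(\gamma)f(\operatorname{Im}\gamma z)\in L^2(\Gamma,\chi).$$
Let $\psi$ be the indicator function of $[1/N,2/N]$. Unfolding $E_\psi$
and grouping the terms of $E_f$ by double cosets gives
\begin{equation}\label{E:unfold}
\langle E_f,E_\psi\rangle=\int_{1/N}^{2/N}f(y)\frac{dy}{y^2}
+\sum_{\gamma\in\mathcal C_k(D)}\bar\chi(\gamma)I_f(c),
\end{equation}
where
$$I_f(c)=\int_{1/N}^{2/N}\int_\R
f\Big(\frac1{c^2y(1+\xi^2)}\Big)d\xi\,\frac{dy}y.$$

First take $f=\psi$. Then $I_\psi(c)\le2N/c$, and $I_\psi(c)=0$ for
$c>N$. So only $c=mn$ with $1\le n\le m$ occur. By Lemma~\ref{L:group}
and $ad\equiv1\pmod m$, the class of $a$ modulo $m$ determines $n$. Each
such class therefore accounts for at most $n$ double cosets, each with
$I_\psi(c)\le2m/n$. Hence
\begin{equation}\label{E:norm}
\|E_\psi\|_2^2\ll N.
\end{equation}

\smallskip
\emph{Averaging over circles.} Define $R$ by $e^R=8X^2/N^2$, so that
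$e^R\ge8$. Let $B$ be the operator that averages a function over
hyperbolic circles of radius $R$. The circle about $x+iy$ is uniformly
parametrised by $\theta\in[0,\pi)$ in such a way that its points have
height $y/\Omega(\theta)$, where
$$\Omega(\theta)=e^R\cos^2\theta+e^{-R}\sin^2\theta
=e^{-R}+2\sinh R\,\cos^2\theta.$$
Thus $BE_\psi=E_f$, where from now on $f(y)$ is the proportion of
$\theta\in[0,\pi/2]$ with $Ny/2\le\Omega(\theta)\le Ny$.

For $y\le2/N$ this condition implies $\cos^2\theta\le2e^{-R}$. So the
first term on the right of \eqref{E:unfold} is $O(Ne^{-R/2})$.

If $2e^{-R}\le Ny\le32e^{-R}$, the condition says that $\cos^2\theta$
lies in a certain subinterval of $[0,32e^{-2R}]$ of length at least
$e^{-2R}$. In this case $f(y)\gg e^{-R}$. The argument of $f$ in
$I_f(c)$ is in this range whenever $X/2\le c\le X$ and $|\xi|\le1$.
Hence, for a suitable absolute constant $C_0$, the function
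$$W(c)=C_0e^RI_f(c)$$
is at least $1$ on $[X/2,X]$. It is non-negative, vanishes for large
$c$, and does not depend on $k$, $D$ or $t$.

\smallskip
\emph{The spectral side.} By the mean value property of eigenfunctions
\cite[Chapter 1]{Iw}, $B$ is a function of $\Delta$. At the point
$\zeta(1-\zeta)$ of the spectrum its value is
$$b(\zeta)=b(1-\zeta)=\frac2\pi\int_0^{\pi/2}\Omega(\theta)^{\zeta-1}d\theta.$$
We have $|b(\zeta)|\le b(\operatorname{Re}\zeta)$. On the real line $b$
is convex and symmetric about $1/2$, so it increases on $[1/2,1]$. Since
$\Omega\ge e^R\cos^2\theta$, we have $b(\zeta)\ll e^{-(1-\zeta)R}$ for
$3/4\le\zeta\le1$. A point of $[\beta,\infty)$ can be written as
$\zeta(1-\zeta)$ with $1/2\le\operatorname{Re}\zeta\le1-\beta$. So $B$
has norm $O(e^{-\beta R})$ on that part of the spectrum.

The eigenfunction $v_k$ lies in $L^2(\Gamma,\chi)$, where its squared
norm is $\iota(D)$. By Lemma~\ref{L:gap}, applied to $\Gamma$, it spans
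the whole spectral subspace belonging to $[0,\beta)$. Unfolding gives
$\langle E_\psi,v_k\rangle=\bar\alpha_kY$, where
$Y=\int_{1/N}^{2/N}y^{-1-s}dy\le N^s$. With \eqref{E:norm}, we get
$$\langle BE_\psi,E_\psi\rangle
=\frac{b(s)Y^2|\alpha_k|^2}{\iota(D)}+O(Ne^{-\beta R}).$$
Compare this with \eqref{E:unfold}, multiply by $C_0e^R$ and sum over
$k$. The result is
\begin{equation}\label{E:twist}
\sum_k\sum_{\gamma\in\mathcal C_k(D)}W(c)e^{-2\pi it\nu_k(\gamma)}
=\frac{M(t)}{\iota(D)}
+O\bigg(\frac{X^2}m\Big(\frac{m^2}X\Big)^{2\beta}\bigg),
\end{equation}
where $M(t)=C_0e^Rb(s)Y^2\sum_k|\alpha_k|^2$ is independent of $D$. By
\eqref{E:alpha} and $m\le\sqrt X$,
\begin{equation}\label{E:M}
0\le M(t)\ll X^{2s}m^{1-2s}=\frac{X^2}m\Big(\frac Xm\Big)^{-2(1-s)}
\le\frac{X^2}mX^{-\kappa t}.
\end{equation}

\smallskip
\emph{Detecting the kernel.} The Fej\'er kernel
$$F(j)=\frac2{t_0}\int_0^{t_0}\Big(1-\frac t{t_0}\Big)\cos(2\pi tj)\,dt$$
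is non-negative, and $F(0)=1$. Define $w_m(c)$ to be the sum of
$W(c)F(\nu_k(\gamma))$ over all $k$ and all $\gamma\in\mathcal C_k(1)$
with lower left entry $c$. Then (a) holds, since a double coset
determines $L(c,a)$. Taking real parts in \eqref{E:twist} and integrating
gives (b), with $M_m=\frac2{t_0}\int_0^{t_0}(1-t/t_0)M(t)\,dt$. The bound
for $M_m$ follows from \eqref{E:M}.
\end{proof}

\section{Orders with few prime factors}\label{S:sieve}

Summing the bound for $M_m$ over all $m$ gives only $O(X^2)$. This is
because the sum is dominated by orders with unusually many prime factors,
and we have to remove these. The first lemma is a sieve form of the
Hardy--Ramanujan inequality. Its proof uses a decomposition going back to
Erd\H os; see Shiu~\cite{Sh}. Let $\omega_m(c)$ be the number of primes
that divide $c$ but not $m$.

\begin{lemma}\label{L:sieve}
Let $w\ge0$ be a finitely supported function on the positive integers,
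let $M\ge0$, and let $\rho(D)$ be either $1/D$ or $1/\iota(D)$. Suppose
that $\big|\sum_{D\mid c}w(c)-M\rho(D)\big|\le\mathcal E$ for all
squarefree $D$ prime to $m$. Then, for $z\ge3$ and any integer $J$,
$$\sum_{\omega_m(c)\le J}w(c)\ll\frac{mM}{\varphi(m)\log z}
\sum_{0\le i\le J}\frac{(\log\log z+C)^i}{i!}+\mathcal Ez^3,$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $a$ be squarefree and prime to $m$, and let $2\le v\le z$. Consider
the multiples of $a$ all of whose prime factors up to $v$ divide $am$. By
the upper bound sieve \cite[Theorem 18.11, with $u=1$]{Ko}, their total
weight is
\begin{equation}\label{E:sieve}
\ll M\rho(a)\prod_{\ell\le v,\ \ell\nmid am}(1-\rho(\ell))+\mathcal Ev
\ll\frac{mM}{\varphi(m)\varphi(a)\log v}+\mathcal Ez.
\end{equation}

Given $c$ with $\omega_m(c)\le J$, list in increasing order the primes up
to $z$ that divide $c$ but not $m$. If their product is at most $z$, call
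it $a$ and put $v=z$. Otherwise let $a$ be the first partial product
exceeding $z$, and let $v$ be its largest prime factor. In both cases
$a\le z^2$, $\omega(a)\le J$, $v$ is determined by $a$, and $c$ is
counted in \eqref{E:sieve}. The terms $\mathcal Ez$ add up to at most
$\mathcal Ez^3$. So it suffices to prove that
$$\sum_{\omega(a)=i}\frac1{\varphi(a)\log v}
\ll\frac{(\log\log z+C)^i}{i!\,\log z}.$$

For the terms with $a\le z$ this follows from
$\sum_{\ell\le z}1/(\ell-1)\le\log\log z+C$. Group the others according
to $V^{1/2}<v\le V$, where $V=z^{2^{-j}}\ge2$ and $j\ge0$. Put
$\eps=1/\log V$. Then $1\le(a/z)^\eps=e^{-2^j}a^\eps$, and
$$\sum_{\ell\le V}\frac{\ell^\eps}{\ell-1}
\le\sum_{\ell\le V}\frac{1+2\eps\log\ell}{\ell-1}\le\log\log z+C.$$
The $j$th group therefore contributes at most $2^{j+1}e^{-2^j}$ times the
required bound. The sum over $j$ converges.
\end{proof}

From now on $X$ is large. Enlarging $C$ where necessary, put
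$$\Lambda=\log\log X+C,\qquad P_j=\Lambda^j/j!.$$
The Hardy--Ramanujan inequality~\cite{HR} gives
\begin{equation}\label{E:HR}
\#\{n\le x:\omega(n)=j\}\ll\frac{x}{\log x}P_{j-1}
\qquad(2\le x\le X,\ j\ge1).
\end{equation}
We need the following routine variants.

\begin{lemma}\label{L:HR}
Let $0\le j\le\frac32\log\log X$, $X^{1/4}\le x\le X$ and
$1\le L\le\log X$. Then
$$\sum_{\substack{n\le x\\\omega(n)=j}}\frac n{\varphi(n)}
\ll\frac{xP_j}{\log X}
\qquad\text{and}\qquad
\sum_{\substack{0\le\log(X/m^2)\le L\\\omega(m)=j}}\frac1{\varphi(m)}
\ll\frac{LP_j}{\log X}.$$
\end{lemma}

\begin{proof}
We have $P_{i-1}\le\frac32P_i$ for $1\le i\le j$. Also $P_j\ge1$, since
$j!\le((j+1)/2)^j$. Use $n/\varphi(n)\ll\sum_{d\mid n}1/d$, and note that
$j-\omega(d)\le\omega(n/d)\le j$. By \eqref{E:HR} the first sum is
$$\ll\frac{xP_j}{\log X}\sum_{d\le\sqrt x}\frac{(3/2)^{\omega(d)}}{d^2}
+\sum_{d>\sqrt x}\frac x{d^2}\ll\frac{xP_j}{\log X}.$$

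If $L\le\frac12\log X$, the range of $m$ is covered by $O(L)$ intervals
$(x/2,x]$ with $X^{1/4}\le x\le X^{1/2}$, and the second bound follows
from the first. Otherwise we use
$\sum_{\ell^i\le X}1/\varphi(\ell^i)\le\Lambda$, where $i\ge1$, which
shows that the second sum is at most $P_j$.
\end{proof}

\section{Classification of almost all lens spaces}\label{S:main}

Put
$$K=\Big\lfloor\frac{\log\log X}{\log2}\Big\rfloor,\qquad
m_0=\frac{\sqrt X}{(\log X)^{1/\beta}},\qquad
Q_J=\frac{X^2}{(\log X)^2}\sum_{n=0}^{J+1}\frac{(2\Lambda)^n}{n!}.$$
Note that $1/\log2=1.44\ldots<3/2$. By Stirling's formula,
\begin{equation}\label{E:stirling}
\frac{P_K}{\log X}\asymp\frac1{(\log X)^\delta(\log\log X)^{1/2}}.
\end{equation}

\begin{proposition}\label{P:small}
Let $0\le J\le K$. The number of lens spaces that have some type
$m\le m_0$, and whose order $p$ satisfies $X/2<p\le X$ and
$\omega(p)\le J$, is $O(Q_J+X^2/\log X)$.
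\end{proposition}

\begin{proof}
If $m\mid p$ then $\omega(p)=\omega(m)+\omega_m(p)$. Apply
Lemma~\ref{L:sieve} to the weight $w_m$ of Proposition~\ref{P:count},
with $z=(X/m^2)^{\beta/3}\ge(\log X)^{2/3}$. The number in question is
$$\ll\sum_{2\le m\le m_0}\bigg(\frac{X^2}{\varphi(m)\log X\log z}
\sum_{0\le i\le J-\omega(m)}\frac{(\log\log z+C)^i}{i!}
+\frac{X^2}m\Big(\frac{m^2}X\Big)^\beta\bigg).$$
As $(m^2/X)^\beta\le(\log X)^{-2}$, the last terms add up to
$O(X^2/\log X)$.

Group the other terms according to $L/2<\log(X/m^2)\le L$, where
$L=2^{-r}\log X\ge1$ and $r\ge0$ is an integer. In such a group
$\log z\asymp L$ and $\log\log z+C\le\Lambda-r\log2$. By
Lemma~\ref{L:HR} and the binomial theorem, the group contributes
$$\ll\frac{X^2}{(\log X)^2}\sum_{i+j\le J}
\frac{(\Lambda-r\log2)^i}{i!}P_j
=\frac{X^2}{(\log X)^2}\sum_{n=0}^J\frac{(2\Lambda-r\log2)^n}{n!}.$$
Comparison with an integral gives
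$$\sum_r\frac{(2\Lambda-r\log2)^n}{n!}\le\frac{(2\Lambda)^n}{n!}
+\frac1{\log2}\,\frac{(2\Lambda)^{n+1}}{(n+1)!}.$$
So all the groups together contribute $O(Q_J)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{T:main}
Let $\A(p)$ be the number of oriented lens spaces of order $p$ that share
the integer $\F(S^3,\cdot)$ with another oriented lens space of order
$p$. Let $\delta=1-(1+\log\log2)/\log2$. Then, for all large $X$,
$$\sum_{p\le X}\A(p)\asymp\frac{X^2}{(\log X)^\delta(\log\log X)^{1/2}}.$$
\end{theorem}

\begin{proof}
By \eqref{E:stirling} and summation over dyadic ranges, it is enough to
show that
$$\sum_{X/2<p\le X}\A(p)\asymp\frac{X^2P_K}{\log X}.$$

\smallskip
\emph{The upper bound.} There are at most $X$ lens spaces of each order
$p\le X$. By Proposition~\ref{P:type}, an ambiguous one falls under one
of the following three cases.

First suppose that $\omega(p)>K$. For $j\ge K$ we have
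$P_{j+1}\le\frac34P_j$. So by \eqref{E:HR} there are $O(XP_K/\log X)$
such orders, which is acceptable.

Next suppose that $p$ has a divisor in $(m_0,\sqrt X]$. We use a theorem
of Ford~\cite[Theorem 1(v)]{Fo}: if $X$ is large, $100\le y\le\sqrt X$
and $2y\le y^{1+u}\le y^2$, then the number of integers up to $X$ with a
divisor in $(y,y^{1+u}]$ is $\asymp Xu^\delta(\log(2/u))^{-3/2}$. Here
$y=m_0$ and $u\asymp\log\log X/\log X$. So the number of such orders is
$$\ll X(\log X)^{-\delta}(\log\log X)^{\delta-3/2},$$
which is $o(XP_K/\log X)$ because $\delta<1$.

Finally suppose that $\omega(p)\le K$ and that the lens space has a type
$m\le m_0$. We apply Proposition~\ref{P:small} with $J=K$. As
$K+1\le\frac34(2\Lambda)$, the terms of the sum defining $Q_K$ increase
geometrically. Since also $K\asymp\Lambda$ and $2^K\le\log X$, we get
$$Q_K\ll\frac{X^2}{(\log X)^2}\,2^KP_K\le\frac{X^2P_K}{\log X}.$$
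This proves the upper bound.

\smallskip
\emph{The lower bound.} Let $K\le j\le\frac32\log\log X$. By the
Sathe--Selberg asymptotic formula for squarefree integers~\cite{Se1},
there are $\gg XP_j/\log X$ squarefree $p\in(X/2,X]$ with $\omega(p)=j$,
uniformly for $j$ in this range. By Lemma~\ref{L:HR}, at least half of
them satisfy $p/\varphi(p)\le C_1$, where $C_1$ is absolute. Fix such a
$p$.

Modulo a prime $\ell$, the expression $q+\bar q$ takes at most
$(\ell+1)/2$ values. So the number of its values modulo $p$ is at most
$$2^{-j}\prod_{\ell\mid p}(\ell+1)\le2^{-j}\frac{p^2}{\varphi(p)}
\le2^{-j}C_1^2\varphi(p).$$

Aistleitner, Borda and Hauke~\cite[Theorem 6]{ABH} proved that, for
every $p\ge3$ and $0<\tau\le\log p$, the proportion of units $q$ modulo
$p$ with $|S(q,p)|\ge12\tau\log p$ is $O(1/\tau)$. Hence there is an
absolute $C_2$ such that at least $\varphi(p)/2$ units have
$|S(q,p)|\le C_2\log X$. These give at least $\varphi(p)/4$ distinct lens
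spaces. By \eqref{E:cong}, the integer $pS(q,p)$ takes at most
$$(2C_2\log X+1)\,2^{-j}C_1^2\varphi(p)$$
values on them. Take $j=K+C_3$, where the absolute constant $C_3$ is so
large that this is at most $\varphi(p)/8$. Then
$\A(p)\ge\varphi(p)/8\gg X$. As $P_{K+C_3}\gg P_K$, this holds for
$\gg XP_K/\log X$ orders $p$, and the lower bound follows.
\end{proof}

The lower bound came from a sparse set of orders. Outside a set of
density zero there is a better exponent, namely $1-\log2=0.306\ldots$.

\begin{theorem}\label{T:typical}
Let $\eps>0$. For all positive integers $p$ outside a set of density
zero,
$$\A(p)\le\varphi(p)(\log p)^{\log2-1+\eps}.$$
\end{theorem}

\begin{proof}
We may assume that $\eps\le2/5$. Put
$J=\lfloor(1+\eps)\log\log X\rfloor\le K$. By~\cite{HR}, all but $o(X)$
of the integers $p\in(X/2,X]$ have $\omega(p)\le J$.

For $m_0<m\le\sqrt X$, apply Lemma~\ref{L:sieve} to the indicator
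function of the multiples of $m$ up to $X$. Here $M=X/m$, $\rho(D)=1/D$,
$\mathcal E=1$ and $z=X^{1/9}$. Sum over $m$ by Lemma~\ref{L:HR}, with
$L=(2/\beta)\log\log X$. We find that the number of $p\le X$ with
$\omega(p)\le J$ and a divisor in $(m_0,\sqrt X]$ is
$O(X^{-1}Q_J\log\log X+X^{5/6})$.

Now $Q_J\le2^{J+1}e^\Lambda X^2/(\log X)^2\ll2^JX^2/\log X$. With
Propositions~\ref{P:type} and~\ref{P:small}, this gives
$$\sum_{\substack{X/2<p\le X\\\omega(p)\le J}}\A(p)
\ll X^2(\log X)^{(1+\eps)\log2-1}\log\log X.$$
Since $\varphi(p)\gg X/\log\log X$, the number of terms that violate the
stated inequality is
$O\big(X(\log\log X)^2(\log X)^{-\eps(1-\log2)}\big)=o(X)$.
\end{proof}

\begin{remark}
Both theorems are statistical. They give no criterion for a particular
lens space to be ambiguous, and the proofs average over the order.
\end{remark}

\section{Relation to other invariants}\label{S:other}

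The Casson--Walker invariant of $L(p,q)$ is a fixed non-zero multiple of
$S(q,p)$~\cite{Wa}. So is the $\eta$-invariant of the signature operator
for the round metric~\cite{APS}. By Proposition~\ref{P:formula}, both
separate the same lens spaces of a given order as the framing invariant.

\begin{corollary}
Theorems~\ref{T:main} and~\ref{T:typical} hold with the framing
invariant replaced by the Casson--Walker invariant or by the
$\eta$-invariant. In particular, almost every oriented lens space is
determined, among lens spaces, by the order of its first homology and its
Casson--Walker invariant.
\end{corollary}

\begin{remark}
Reversing the orientation changes the sign of each of these invariants.
So if $L(p,q)$ is not ambiguous, its order and the absolute value of any
one of them determine it as an unoriented lens space.
\end{remark}

Finally, we restate the main theorem in terms of Dedekind sums alone.

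\begin{corollary}
Let $V(p)$ be the number of distinct values of $S(q,p)$ as $q$ runs over
the units modulo $p$. Then, for all large $X$,
$$\frac{3}{2\pi^2}X^2-\sum_{p\le X}V(p)\asymp
\frac{X^2}{(\log X)^\delta(\log\log X)^{1/2}}.$$
\end{corollary}

\begin{proof}
The number of oriented lens spaces of order $p$ is
$$\mathcal L(p)=\tfrac12\big(\varphi(p)+\#\{q\bmod p:q^2\equiv1\}\big)
=\tfrac12\varphi(p)+O(2^{\omega(p)}).$$
So $\sum_{p\le X}\mathcal L(p)=\frac3{2\pi^2}X^2+O(X\log X)$. A value
shared by $n\ge2$ lens spaces contributes $n$ to $\A(p)$ and $n-1$ to
$\mathcal L(p)-V(p)$. Hence
$\frac12\A(p)\le\mathcal L(p)-V(p)\le\A(p)$, and Theorem~\ref{T:main}
applies.
\end{proof}

\end{document}
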